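\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Z}{{\rm Z}}
\def\Cz{\mathbb{C}}
\def\Rz{\mathbb{R}}
\newcommand{\hot}{\mathbin{\overline{\otimes}}}

\title{$L^2$-cohomology and the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of A. Thom on the $L^2$-cohomology of a finite
von Neumann algebra $M$. The first says that all $L^2$-Betti numbers vanish if the
center of $M$ is diffuse. The second says that a derivation with values in the
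operators affiliated with $M \hot M^o$ has at most one extension from a dense
$*$-sub-algebra $A$ to the algebra $M^A$, which is obtained from $A$ by repeatedly
closing up abelian sub-algebras of matrices. Both are read off from the kernel of
the operator $h \otimes 1 - 1 \otimes h^o$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put
$N = M \hot M^o$. To an ultra-weakly dense $*$-sub-algebra $A \subset M$, A. Connes and
D. Shlyakhtenko \cite{CS} attach the $L^2$-Betti numbers
\[ \beta_k^{(2)}(A,\tau) = \dim_N \Tor_k^{A \otimes A^o}(N,A). \]
Following W. L\"uck \cite[Section 6.1]{L}, the dimension of an $N$-module is the
supremum of the von Neumann dimensions of its finitely generated projective
sub-modules.

A. Thom \cite{Th} developed the corresponding cohomology. Its coefficients are the
ring $\cU^e$ of operators affiliated with $N$, made into an $M$-bi-module by
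$a \xi b = (a \otimes b^o)\xi$. In degree one it is the right $\cU^e$-module
\[ H^1(A,\cU^e) = \Der(A,\cU^e)/\Inn(A,\cU^e). \]
Here a derivation is a $\Cz$-linear map with $\Delta(ab) = a\Delta(b) + \Delta(a)b$,
and the inner ones are the maps $a \mapsto a\xi - \xi a$ with $\xi \in \cU^e$. No
continuity is required.
\mn
This note contains new proofs of two principal results of \cite{Th}. One is the
vanishing of all $L^2$-Betti numbers in the case of diffuse center
\cite[Theorem 2.2]{Th}. The other is the injectivity of the restriction map
$H^1(M^A,\cU^e) \to H^1(A,\cU^e)$ \cite[Theorem 5.2]{Th}; the algebra $M^A$ is
recalled in Definition \ref{hull}.

The original proof of the second result goes through the innerness of derivations on
abelian von Neumann algebras. That in turn is derived from Theorem 5.1 of \cite{CS},
from a duality between homology and cohomology based on the self-injectivity of
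$\cU^e$, and from extension of derivations in the rank metric. We do not need
innerness, and so none of these tools enters. Instead we show that a derivation
vanishes at a self-adjoint element $h$ once $\Delta(h)$ commutes with $h$. This takes
only the Leibniz rule, the spectral theorem and Fubini's theorem. For the first
result we need in addition one textbook fact, namely that a chain map of a projective
resolution which lifts zero is null-homotopic. No result of \cite{CS} or \cite{Th} is
used in either proof.
\mn
Section 2 deals with diffuse center and Section 3 with derivations. In Section 4 we
comment on the scope of the uniqueness theorem.
\mn
Sub-algebras always contain the unit. The symbol $\otimes$ stands for the algebraic
tensor product, $\hot$ for the von Neumann tensor product, and $M^o$ for the opposite
algebra. For $x \in M$ we write
\[ D_x = x \otimes 1 - 1 \otimes x^o \in N, \]
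so that $D_x \xi = x\xi - \xi x$. The \emph{eigenprojections} of a self-adjoint
element $h$ are its non-zero spectral projections of the form
$p_\lambda = \chi_{\{\lambda\}}(h)$. There are at most countably many, and $h$ is
called \emph{diffuse} if there are none. Results of \cite{Th} and \cite{AK} are
numbered as in the arXiv versions.

\section{Diffuse center}

Connes and Shlyakhtenko proved that diffuse center forces $\beta_1^{(2)}(M,\tau)=0$
\cite[Corollary 3.5]{CS}, and V. Alekseev and D. Kyed found a cohomological proof of
this \cite[Section 4.1]{AK}. Thom treated all degrees. He shows that the bar
resolution relative to an algebra of central step functions is flat, and then
estimates the dimensions of its terms. We will not have to look at any particular
resolution.

The next lemma is a standard computation. Its diffuse case is used in
\cite[Lemma 6.5]{Th} and in \cite{AK}, and in the language of Hilbert-Schmidt
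operators in \cite[Lemma 3.4]{CS}.

\begin{lemma}\label{kernel}
Let $h \in M$ be self-adjoint with eigenprojections $p_\lambda$. The projection onto
the kernel of $D_h$ is $\sum_\lambda p_\lambda \otimes p_\lambda^o$. In particular, if
$h$ is diffuse, then $D_h$ is not a zero divisor in $N$.
\end{lemma}
\begin{proof}
Let $\mu$ be the spectral distribution of $h$ with respect to $\tau$. The sub-algebra
$W^*(h) \hot W^*(h)^o$ of $N$ is $L^\infty(\Rz^2,\mu \times \mu)$, and $D_h$ is the
function $(t,t') \mapsto t-t'$. Its kernel projection is the indicator function of the
diagonal. By Fubini's theorem, the points $(t,t)$ with $\mu(\{t\})=0$ form a null set.
What remains of the diagonal are the points $(\lambda,\lambda)$, where $\lambda$ is an
atom of $\mu$.
\end{proof}

\begin{theorem}\label{diffuse}
Let $A \subset M$ be an ultra-weakly dense $*$-sub-algebra whose center contains a
diffuse self-adjoint element $h$. Then
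\[ \beta_k^{(2)}(A,\tau) = 0, \quad \forall k \geq 0. \]
In particular, this holds for $A=M$ if the center $\Z(M)$ is diffuse.
\end{theorem}
\begin{proof}
Put $R = A \otimes A^o$, and let $P_* \to A$ be a projective resolution by left
$R$-modules. By density $h$ is central in $M$. Hence $D_h \in R$ is central in $N$,
and it acts as zero on $A$. Multiplication by $D_h$ is therefore an $R$-linear chain
map $P_* \to P_*$ lifting the zero map of $A$, and so it is null-homotopic
\cite[Theorem 2.2.6]{W}. The induced map on $N \otimes_R P_*$ is null-homotopic too.
It is left multiplication by $D_h$, because
\[ y \otimes D_h c = y D_h \otimes c = D_h y \otimes c, \qquad y \in N,\ c \in P_k. \]
Thus $D_h$ annihilates $\Tor_k^R(N,A)$.

By Lemma \ref{kernel}, $D_h$ acts injectively on free $N$-modules, and hence on
projective ones. So $\Tor_k^R(N,A)$ has no non-zero projective sub-module, and its
dimension is zero by definition.

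Finally, if $\Z(M)$ is diffuse, then repeated halving gives independent projections
$q_1,q_2,\dots \in \Z(M)$ of trace $\frac12$. The element $h = \sum_j 2^{-j} q_j$ is
uniformly distributed on $[0,1]$, hence diffuse.
\end{proof}

That the two actions of a central element agree on Hochschild homology is classical.
Killing homology by means of non-zero divisors is also an old idea in group theory;
compare Rosset's theorem on Euler characteristics \cite{Ro}.

\section{Derivations}

\subsection{Central vectors}

The definition of $M^A$ involves matrices, so we work with them from the start. Fix
$n \geq 1$ and put $Q = M_n(M)$, with its normalized trace. Matrix multiplication
makes $M_n(\cU^e)$ a $Q$-bi-module:
\[ (a \xi b)_{il} = \sum_{j,k} a_{ij}\, \xi_{jk}\, b_{kl}
   = \sum_{j,k} (a_{ij} \otimes b_{kl}^o)\, \xi_{jk}. \]
Transposition identifies $Q^o$ with $M_n(M^o)$. This gives an isomorphism of von
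Neumann algebras
\[ Q \hot Q^o \cong M_{n^2}(N), \qquad
   a \otimes b^o \mapsto \big(a_{ij} \otimes b_{kl}^o\big)_{(i,l),(j,k)}. \]
If we list the entries of $\xi \in M_n(\cU^e)$ in a column of length $n^2$, then
$a\xi b$ is the product of the matrix $a \otimes b^o$ with this column. So, just as
for $n=1$, the bi-module structure comes from a left action of $Q \hot Q^o$.

\begin{lemma}\label{central}
Let $\xi \in M_n(\cU^e)$.
\begin{enumerate}
\item The set $\{x \in Q \colon x\xi = \xi x\}$ is ultra-weakly closed.
\item Let $h \in Q$ be self-adjoint with $h\xi = \xi h$. If $p \xi p = 0$ for every
eigenprojection $p$ of $h$, then $\xi = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first clear denominators. The operator
$r = (1 + \sum_{j,k} \xi_{jk}^* \xi_{jk})^{-1/2}$ is invertible in $\cU^e$, and the
column $\eta$ with entries $\xi_{jk} r$ satisfies $\eta^*\eta \leq 1$. Thus
$s = \eta\eta^*$ belongs to $M_{n^2}(N) = Q \hot Q^o$, and for $y \in Q \hot Q^o$ we
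have
\begin{equation}\label{ann}
y\xi = 0 \iff y\eta = 0 \iff ys = 0.
\end{equation}

(1) By \eqref{ann}, the set in question is the kernel of the ultra-weakly continuous
map $x \mapsto D_x s$.

(2) By \eqref{ann}, we have $D_h s = 0$ and $(p_\lambda \otimes p_\lambda^o)s = 0$ for
all $\lambda$. Lemma \ref{kernel}, applied to $Q$, turns the first equation into
$s = \sum_\lambda (p_\lambda \otimes p_\lambda^o) s$. Hence $s=0$, and so $\xi = 0$.
\end{proof}

\subsection{Abelian sub-algebras}

The following proposition takes the place of the innerness results
\cite[Theorem 4.7, Corollary 4.8]{Th}. Its proof differentiates two relations.
Differentiating a commutation relation is a known device, see \cite[Section 4.1]{AK}
and \cite[Section 4]{HKSY}. Differentiating the eigenvalue equation is the
computation behind the Hellmann-Feynman formula of perturbation theory.

\begin{proposition}\label{abelian}
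Let $B_0 \subset Q$ be an abelian $*$-sub-algebra and let $B$ be its ultra-weak
closure. A derivation $\Delta \colon B \to M_n(\cU^e)$ which vanishes on $B_0$ is
zero.
\end{proposition}
\begin{proof}
Let $h \in B$ be self-adjoint. For $b \in B_0$ we have $\Delta(b)=0$, and so
\[ b\Delta(h) = \Delta(bh) = \Delta(hb) = \Delta(h) b. \]
By Lemma \ref{central}(1), $\Delta(h)$ commutes with all of $B$, in particular with
$h$.

Let $p = p_\lambda$ be an eigenprojection of $h$. It lies in $B$, so that we may apply
$\Delta$ to the equation $(h-\lambda)p = 0$. This gives
\[ \Delta(h)p + (h-\lambda)\Delta(p) = 0. \]
Multiplying by $p$ on the left removes the second term and leaves $p\Delta(h)p = 0$.
By Lemma \ref{central}(2), $\Delta(h)=0$. The self-adjoint elements span $B$, hence
$\Delta = 0$.
\end{proof}

\subsection{Uniqueness of extensions}

\begin{definition}[{\cite[Definition 5.1]{Th}}]\label{hull}
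Let $A \subset M$ be an ultra-weakly dense $*$-sub-algebra. Consider the
$*$-sub-algebras $K$ with $A \subset K \subset M$ such that, for every $n \geq 1$, the
algebra $M_n(K)$ contains the ultra-weak closure of each of its abelian
$*$-sub-algebras. Their intersection, which is the smallest of them, is denoted by
$M^A$.
\end{definition}

In \cite[Theorem 5.2]{Th}, the next result carries the additional hypothesis that
$A \cap \Z(M)$ is ultra-weakly dense in $\Z(M)$. This is not needed. The concluding
appeal to the minimality of $M^A$ is the same as in the original proof.

\begin{theorem}\label{main}
Let $A \subset M$ be an ultra-weakly dense $*$-sub-algebra. Every derivation
$\Delta \colon M^A \to \cU^e$ which vanishes on $A$ is zero. Consequently, restriction
is an injective map of right $\cU^e$-modules
\[ H^1(M^A,\cU^e) \to H^1(A,\cU^e). \]
\end{theorem}
\begin{proof}
By the Leibniz rule,
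\[ K = \{x \in M^A \colon \Delta(x) = \Delta(x^*) = 0\} \]
is a $*$-sub-algebra, and it contains $A$. Let $B_0 \subset M_n(K)$ be an abelian
$*$-sub-algebra. Its ultra-weak closure $B$ lies in $M_n(M^A)$ by the definition of
$M^A$. Applying $\Delta$ to each entry gives a derivation $B \to M_n(\cU^e)$ which
vanishes on $B_0$. By Proposition \ref{abelian} it vanishes on $B$. Since $B$ is
closed under adjoints, this means that $B \subset M_n(K)$. Hence $K$ is one of the
algebras in Definition \ref{hull}. We conclude that $K = M^A$, that is, $\Delta = 0$.

Restriction is clearly $\cU^e$-linear. Suppose that a derivation on $M^A$ agrees on
$A$ with the inner derivation $a \mapsto a\xi - \xi a$. The difference of the two
vanishes on $A$, hence on $M^A$. So the given derivation is inner on $M^A$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} concerns uniqueness only. We have not reconsidered the existence
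of extensions of closable derivations, which is the subject of
\cite[Theorem 5.8]{Th}.

Thom asks under which conditions $M^A = M$. A recent preprint of J. Huang,
K. Kudaybergenov, F. Sukochev and B. Yan \cite[Corollary 1.2]{HKSY} states that
$H^1(M,\cU^e)$ has infinite dimension when $M$ is the factor of a free group of finite
rank at least two. If $A$ is generated as an algebra by $m$ elements, then
$\Der(A,\cU^e)$ embeds into $(\cU^e)^m$, so that $H^1(A,\cU^e)$ has dimension at most
$m$. Granting their result, Theorem \ref{main} therefore becomes false with $M$ in
place of $M^A$, and $M^A \neq M$ for every finitely generated dense $*$-sub-algebra of
such a factor. Nothing in Sections 2 and 3 depends on this remark.

\end{document}
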